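\documentclass[12pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dt}{\partial_t}
\newcommand{\Wn}{W_{\bf n}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wstarto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\begin{center}
{\LARGE A short construction of bounded solutions\\[0.2cm]
for a doubly nonlinear Cahn--Hilliard system}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Bonetti, Colli, Scarpa and Tomassetti on the
existence and uniqueness of bounded solutions to a Cahn--Hilliard system with a
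singular potential and an arbitrary monotone graph acting on the time derivative.
The graph is not regularized. Instead, the Laplacian is replaced by its Yosida
approximation, which turns the truncated system into a Lipschitz ordinary
differential equation in $L^2$. The maximum principle then follows from Gronwall's
lemma, and the approximate solutions form a Cauchy family. Neither time
discretization nor compactness is needed. The same approximation also yields the
known limits as the viscosity or the interface parameter vanishes.
\end{abstract}

\pagestyle{myheadings}
\markboth{\sc Bounded solutions}{\sc A doubly nonlinear Cahn--Hilliard system}
\thispagestyle{empty}

\section{Introduction}

Given a smooth bounded domain $\Omega\subset\R^3$, a time $T>0$ and two parameters
$\eps,\delta>0$, we consider the system
\begin{align}
\dt u-\Delta\mu=0\qquad&\text{in }\Omega\times(0,T)\,,\label{i1}\\
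\mu\in\eps\dt u+\beta(\dt u)-\delta\Delta u+\psi'(u)+g\qquad&\text{in }\Omega\times(0,T)\,,\label{i2}\\
\partial_{\bf n}u=0\,,\quad\mu=0\qquad&\text{on }\partial\Omega\times(0,T)\,,\\
u(0)=u_0\qquad&\text{in }\Omega\,,\label{i4}
\end{align}
for a concentration $u$ and a chemical potential $\mu$. The potential $\psi$ need not
be convex and may be singular, as the logarithmic double well is. The maximal monotone
graph $\beta$ describes a nonlinear viscosity or a constraint on $\dt u$, and $g$ is
a given source.

For $\beta=0$ this is the viscous version \cite{NC} of the Cahn--Hilliard model
\cite{CH}. Nonlinear viscosities fit into Gurtin's framework \cite{Gurtin}, and were
studied under various boundary conditions in \cite{MS,BCST18,Scarpa}, with growth
restrictions on $\beta$ or on $\psi$. The case $\delta=0$ was solved without such
restrictions in \cite{BCT}. For second-order doubly nonlinear equations, separation
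from the singularities of the potential was obtained in \cite{SSS}, under a condition
on their strength. Finally, Bonetti, Colli, Scarpa and Tomassetti \cite{BCST} proved
that \eqref{i1}--\eqref{i4} has a unique solution with values in a compact subset of
the domain of $\psi$, whatever the growth of the two nonlinearities. Our purpose is to
give a simpler proof of this result, stated below as Theorem~\ref{main}.

The difficulty is the pointwise bound. One cannot just test \eqref{i2} by $(u-k)^+$,
because $\beta(\dt u)(u-k)^+$ has no sign. In \cite{BCST}, both nonlinearities and the
source are regularized, and the resulting problem is solved as in \cite{BCST18}, by the
abstract theory of \cite{CV} and Schauder's theorem. That problem is then approximated
again, by a Rothe scheme whose convergence is taken from \cite{Roub}. The bound is
proved for the scheme, and the regularization is removed by compactness and monotonicity.

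We use a single approximation. The system can be written as
$\dt u=S(\delta\Delta u-\psi'(u)-g)$, where $S$ is Lipschitz continuous on
$L^2(\Omega)$ for every $\beta$. If $\psi'$ is truncated and $-\delta\Delta$ is replaced
by its Yosida approximation, this is an ordinary differential equation, solved by Picard's
theorem. The point is that the approximation retains the maximum principle, and makes it
easy to prove: the $L^2$-norm of $(u-k)^+$ obeys a homogeneous linear differential
inequality. Its coefficient blows up with the approximation parameter, which is harmless
since the initial value is zero. The passage to the limit uses the same inequality
as uniqueness.

Several ingredients are borrowed. The plan of bounding $\mu$ first and then removing a
truncation of $\psi'$ comes from \cite{BCT,BCST}. The elimination of $\mu$, the estimate
of $\dt u$ through a conjugate potential, and the uniqueness computation are found in
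\cite{BCT,BCST18,BCST}. Exploiting a sign condition between the Yosida approximation of
the elliptic operator and the operator acting on $\dt u$ is a classical idea, in the
spirit of Barbu \cite{Barbu} and Arai \cite{Arai}. The Cauchy argument is modelled on the
construction of nonlinear semigroups in \cite[Thm.~3.1]{Brezis}. What we add is the
maximum principle at the level of the ordinary differential equation, and the resulting
economy of the whole proof.

The paper is organized as follows. Section~\ref{s2} contains the statements.
Section~\ref{s3} is the complete proof of well-posedness. Sections~\ref{s4} and~\ref{s5},
which are not needed for it, recover the two asymptotic theorems of \cite{BCST}, for
$\eps\searrow0$ and for $\delta\searrow0$.

\section{Assumptions and main results}\label{s2}

We set $Q:=\Omega\times(0,T)$ and
\begin{gather*}
H:=L^2(\Omega)\,,\quad V:=H^1(\Omega)\,,\quad V_0:=H^1_0(\Omega)\,,\\
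W_0:=H^2(\Omega)\cap V_0\,,\quad
\Wn:=\{y\in H^2(\Omega):\partial_{\bf n}y=0\text{ on }\partial\Omega\}\,,
\end{gather*}
and write $(\cdot,\cdot)$ and $\norm\cdot$ for the scalar product and norm of $L^2(\Omega)$.
Throughout, $-\infty\le a<b\le+\infty$, $K>0$, and
\begin{gather}
\psi\in C^2(a,b)\,,\quad\psi''\ge-K\,,\quad
\lim_{r\to a^+}\psi'(r)=-\infty\,,\quad\lim_{r\to b^-}\psi'(r)=+\infty\,,\label{hpsi}\\
\beta=\partial\widehat\beta\,,\quad
\widehat\beta:\R\to[0,+\infty]\text{ convex and lower semicontinuous}\,,\quad\widehat\beta(0)=0\,.
\end{gather}
A star on a convex function denotes its conjugate. The main result is the following
\cite[Thm.~2.2]{BCST}.

\begin{thm}\label{main}
Let $\eps,\delta>0$, and suppose that
\begin{gather}
u_0\in\Wn\,,\qquad a_0\le u_0\le b_0\ \text{ in }\Omega\ \text{ for some }[a_0,b_0]\subset(a,b)\,,\label{hu0}\\
g\in H^1(0,T;H)\cap L^\infty(Q)\,.\label{hg}
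\end{gather}
Then there exist a compact interval with $[a_0,b_0]\subseteq[a_0',b_0']\subset(a,b)$ and
a unique triplet $(u,\mu,\xi)$ such that
\begin{gather}
u\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;\Wn)\,,\label{ru}\\
a_0'\le u\le b_0'\quad\text{a.e.\ in }Q\,,\qquad\psi'(u)\in L^\infty(Q)\,,\label{sep}\\
\mu\in L^\infty(0,T;W_0)\cap L^2(0,T;H^3(\Omega))\,,\qquad\xi\in L^\infty(0,T;H)\,,\label{rmu}\\
\dt u=\Delta\mu\,,\qquad\xi\in\beta(\dt u)\quad\text{a.e.\ in }Q\,,\label{e1}\\
\mu=\eps\dt u+\xi-\delta\Delta u+\psi'(u)+g\quad\text{a.e.\ in }Q\,,\label{e2}\\
u(0)=u_0\,.\label{e3}
\end{gather}
\end{thm}

Uniqueness holds even if the interval in \eqref{sep} is allowed to depend on the
solution. It comes with a stability estimate.

\begin{thm}\label{dep}
Let $\eps,\delta>0$. For $i=1,2$, let $(u_i,\mu_i,\xi_i)$ solve \eqref{ru}--\eqref{e3} with
data $(u_{0,i},g_i)$ as in \eqref{hu0}--\eqref{hg}. Then, with $C$ depending on the data,
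\begin{multline*}
\norm{\mu_1-\mu_2}^2_{L^2(0,T;V_0)}+\norm{u_1-u_2}^2_{H^1(0,T;H)\cap L^\infty(0,T;V)}
+\int_Q(\xi_1-\xi_2)\,\dt(u_1-u_2)\\
\le C\big(\norm{u_{0,1}-u_{0,2}}_V^2+\norm{g_1-g_2}^2_{L^2(Q)}\big)\,.
\end{multline*}
\end{thm}

We turn to the asymptotic results, beginning with the vanishing viscosity limit.

\begin{thm}\label{teps}
Fix $\delta>0$. Let $u_0$ satisfy \eqref{hu0}, let $g\in H^1(0,T;H)$, and assume
\[
\widehat\beta^*(-z_0)\in L^1(\Omega)\,,\qquad\text{where }z_0:=-\delta\Delta u_0+\psi'(u_0)+g(0)\,.
\]
Let $g_\eps$ satisfy \eqref{hg}, with $g_\eps(0)=g(0)$ and $g_\eps\to g$ in $H^1(0,T;H)$.
Suppose that one of the following holds for some $N>0$, and define $p$ accordingly:
\begin{itemize}
\item[\rm(i)] $(a,b)=\R$ and $|\psi''(r)|\le N(1+|r|^5)$ for all $r$; here $p:=\infty$;
\item[\rm(ii)] $D(\beta)=\R$ and $|s|\le N(1+|r|)$ whenever $s\in\beta(r)$; here $p:=2$.
\end{itemize}
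Then, along a sequence $\eps\searrow0$, the solutions with data $(u_0,g_\eps)$ satisfy
\begin{gather*}
u_\eps\wstarto u\quad\text{in }W^{1,\infty}(0,T;V_0^*)\cap H^1(0,T;V)\cap L^p(0,T;\Wn)\,,\\
\mu_\eps\wstarto\mu\quad\text{in }L^\infty(0,T;V_0)\cap L^2(0,T;H^3(\Omega))\,,\qquad
\eps\dt u_\eps\to0\quad\text{in }L^\infty(0,T;H)\,,\\
\xi_\eps\wstarto\xi\quad\text{and}\quad\psi'(u_\eps)\wstarto\psi'(u)\quad\text{in }L^p(0,T;H)\,,
\end{gather*}
and $(u,\mu,\xi)$ solves \eqref{e1}--\eqref{e3} with $\eps=0$.
\end{thm}

When $\delta$ vanishes instead, the whole family converges, with a rate.

\begin{thm}\label{tdel}
Fix $\eps>0$. For $\delta\in(0,1]$, let $(u_{0\delta},g_\delta)$ satisfy
\eqref{hu0}--\eqref{hg} with $[a_0,b_0]$ independent of $\delta$. Assume that
$u_{0\delta}\to u_0$ in $H$, that $g_\delta\to g$ in $H^1(0,T;H)$, and that
\begin{equation}\label{hdel}
\delta^{1/2}\norm{\nabla u_{0\delta}}^2+\delta^{3/2}\norm{\Delta u_{0\delta}}^2
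+\norm{g_\delta}_{H^1(0,T;H)\cap L^\infty(Q)}+\delta^{1/2}\norm{g_\delta}^2_{L^2(0,T;V)}\le C\,.
\end{equation}
Then the corresponding solutions satisfy \eqref{sep} with one interval $[a_0',b_0']$, and,
as $\delta\searrow0$,
\begin{gather*}
u_\delta\to u\quad\text{in }W^{1,\infty}(0,T;H)\,,\qquad
\mu_\delta\to\mu\quad\text{in }L^\infty(0,T;W_0)\,,\\
\xi_\delta\to\xi\quad\text{and}\quad\psi'(u_\delta)\to\psi'(u)\quad\text{in }L^\infty(0,T;H)\,,\\
u_\delta\wstarto u\quad\text{and}\quad\psi'(u_\delta)\wstarto\psi'(u)\quad\text{in }L^\infty(Q)\,,\\
\delta^{1/2}u_\delta\to0\quad\text{in }H^1(0,T;V)\,,\qquad
\delta u_\delta\to0\quad\text{in }L^\infty(0,T;\Wn)\,.
\end{gather*}
The limit satisfies \eqref{sep} and \eqref{e1}--\eqref{e3} with $\delta=0$. Moreover, with
$c$ independent of $\delta$,
\begin{equation}\label{err}
\norm{\mu_\delta-\mu}_{L^2(0,T;V_0)}+\norm{u_\delta-u}_{H^1(0,T;H)}
\le c\big(\delta^{1/4}+\norm{u_{0\delta}-u_0}+\norm{g_\delta-g}_{L^2(Q)}\big)\,.
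\end{equation}
\end{thm}

\begin{rmk}
The hypothesis $\psi\ge0$ of \cite{BCST} is not needed, nor is the quadratic lower bound on
$\psi$ assumed there for the limit $\eps\searrow0$. The bounds on $u_0$ in
Theorem~\ref{teps} are implicit in \cite{BCST}, since they follow from \eqref{sep} for
$u_\eps$. The first three convergences in Theorem~\ref{tdel} are stated there in
weaker topologies.
\end{rmk}

\section{Proof of Theorems \ref{main}--\ref{dep}}\label{s3}

Besides linear elliptic regularity and basic convex analysis, we use the following fact
\cite[Prop.~2.5]{Brezis}. If $\alpha$ is a maximal monotone graph in $\R\times\R$, then
\begin{equation}\label{closed}
\left.\begin{array}{c}
\xi_n\in\alpha(v_n)\ \text{a.e.}\,,\quad v_n\wto v\,,\ \ \xi_n\wto\xi\ \text{ in }L^2(Q)\\[1mm]
\limsup_n\int_Q\xi_nv_n\le\int_Q\xi v
\end{array}\right\}
\ \Longrightarrow\ \xi\in\alpha(v)\ \text{a.e.}
\end{equation}
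The condition on the products is automatic when $v_n\to v$ strongly.

\subsection{Preliminaries}

Let $G:H\to W_0$ be the inverse of the Dirichlet operator $-\Delta$. It maps $V$
continuously into $H^3(\Omega)$, and
\[
(Gv,v)=\norm{\nabla Gv}^2\,,\qquad\norm{Gv}_{L^\infty(\Omega)}\le c_\Omega\norm v\,,
\]
since $H^2(\Omega)\subset L^\infty(\Omega)$. The convex lower semicontinuous functional
\[
\Phi(v):=\frac\eps2\norm v^2+\frac12(Gv,v)+\int_\Omega\widehat\beta(v)\,,\qquad v\in H\,,
\]
has subdifferential $\eps I+G+\beta$, with $\beta$ acting pointwise. By strong convexity,
$S:=(\partial\Phi)^{-1}$ is defined on all of $H$ and is $1/\eps$-Lipschitz. As
$S=\partial\Phi^*$, the function $\Phi^*$ is of class $C^1$ with gradient $S$. To each
$w\in H$ we associate
\begin{equation}\label{assoc}
v:=Sw\,,\qquad\mu:=-Gv\,,\qquad\xi:=w+\mu-\eps v\in\beta(v)\,.
\end{equation}
Thus \eqref{e1}--\eqref{e2} say exactly that $(\dt u,\mu,\xi)$ is associated with
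$w=\delta\Delta u-\psi'(u)-g$.

We note two consequences of \eqref{assoc}. First,
\begin{equation}\label{J}
v=J(w+\mu)\quad\text{a.e.\ in }\Omega\,,\qquad\text{where }J:=(\eps I+\beta)^{-1}:\R\to\R
\end{equation}
is nondecreasing and $1/\eps$-Lipschitz, with $J(0)=0$. Second, from
$\Phi^*(w)=(w,v)-\Phi(v)$, $\xi v\ge\widehat\beta(v)$ and $\Phi\ge\frac\eps2\norm\cdot^2$ we get
\begin{equation}\label{conj}
\frac\eps2\norm v^2+\frac12\norm{\nabla\mu}^2\le\Phi^*(w)\le\frac1{2\eps}\norm w^2\,.
\end{equation}

Next, let $A:=-\delta\Delta$ with domain $\Wn$. For $\la\in(0,1)$ define the bounded
self-adjoint operators
\[
R_\la:=(I+\la A)^{-1}\,,\qquad A_\la:=AR_\la=\la^{-1}(I-R_\la)\,.
\]
Recall that $R_\la$ is a contraction, and that $\norm{A_\la y}\le\norm{Ay}$ and
$A_\la y\to Ay$ for $y\in\Wn$. Writing $y=R_\la y+\la A_\la y$, we find
\begin{equation}\label{semi}
|y|_\la^2:=(A_\la y,y)=\delta\norm{\nabla R_\la y}^2+\la\norm{A_\la y}^2\,,\qquad y\in H\,.
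\end{equation}

\begin{lem}\label{order}
If $y\in H$, $k\in\R$, and $\phi:\R\to\R$ is nondecreasing and Lipschitz, then
\[
(A_\la y,\phi(y))\ge0\,,\qquad\norm{(R_\la y-k)^+}\le\norm{(y-k)^+}\,.
\]
\end{lem}

\begin{proof}
Put $\eta:=R_\la y$, so that $y-\eta=\la A_\la y=\la A\eta$. By monotonicity and Green's formula,
\[
(y-\eta,\phi(y))\ge(y-\eta,\phi(\eta))=\la\delta\int_\Omega\phi'(\eta)|\nabla\eta|^2\ge0\,.
\]
This proves the first claim. For $\phi(r)=(r-k)^+$ it also gives
\[
\norm{\phi(\eta)}^2=(\eta-k,\phi(\eta))\le(y-k,\phi(\eta))\le\norm{\phi(y)}\,\norm{\phi(\eta)}\,.\qedhere
\]
\end{proof}

The next lemma will give both convergence and uniqueness.

\begin{lem}\label{stab}
Let $f:\R\to\R$ be $L$-Lipschitz. For $i=1,2$, let $u_i\in H^1(0,T;H)$ and
$y_i,g_i\in L^2(Q)$ satisfy $\dt u_i=S(-y_i-f(u_i)-g_i)$. Denote differences by a bar, as in
$\bar u:=u_1-u_2$. If $\int_0^t(\bar y,\dt\bar u)\ge-\kappa$ for all $t\in[0,T]$, then
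\[
\norm{\bar u}_{H^1(0,T;H)}^2\le c(\eps,L,T)\big(\kappa+\norm{\bar u(0)}^2+\norm{\bar g}_{L^2(Q)}^2\big)\,.
\]
\end{lem}

\begin{proof}
With $\mu_i,\xi_i$ given by \eqref{assoc}, we have
$\eps\dt u_i+\xi_i-\mu_i+y_i=-f(u_i)-g_i$. Testing the difference by $\dt\bar u$ and using
Young's inequality, we obtain
\begin{equation}\label{diff}
\frac\eps2\norm{\dt\bar u}^2+\norm{\nabla\bar\mu}^2+(\bar\xi,\dt\bar u)+(\bar y,\dt\bar u)
\le\frac1\eps\big(L^2\norm{\bar u}^2+\norm{\bar g}^2\big)\,,
\end{equation}
where $(\bar\xi,\dt\bar u)\ge0$. Integrate in time, insert
$\norm{\bar u(t)}^2\le2\norm{\bar u(0)}^2+2T\int_0^t\norm{\dt\bar u}^2$, and apply Gronwall's lemma.
\end{proof}

\subsection{The existence result}\label{exist}

Take a compact interval with $[a_0,b_0]\subseteq[a_0',b_0']\subset(a,b)$, to be fixed in
\eqref{choice}. Let $f$ be the continuous function that equals $\psi'$ on $[a_0',b_0']$ and is
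constant on each of the two remaining half-lines. Put $f':=\psi''$ on $[a_0',b_0']$ and
$f':=0$ elsewhere. Then $f'\ge-K$, and $f$ is Lipschitz with constant $L:=\sup|f'|$. By Picard's
theorem, the problem
\begin{equation}\label{ode}
\dt u_\la=Sw_\la\,,\qquad w_\la:=-A_\la u_\la-f(u_\la)-g\,,\qquad u_\la(0)=u_0
\end{equation}
has a unique solution $u_\la\in C^1([0,T];H)$. Let $(v_\la,\mu_\la,\xi_\la)$ be associated
with $w_\la$ by \eqref{assoc}, so that $v_\la=\dt u_\la$. By the chain rule,
$w_\la\in H^1(0,T;H)$ and
\begin{gather}
\dt w_\la+A_\la v_\la=-f'(u_\la)v_\la-\dt g\,,\label{dw}\\
\norm{w_\la(0)}\le D:=\delta\norm{\Delta u_0}+\norm{\psi'(u_0)}+\norm{g(0)}\,.\label{D}
\end{gather}

\paragraph{First estimate.}
Since $v_\la$ is the gradient of $\Phi^*$ at $w_\la$, testing \eqref{dw} by $v_\la$ gives
\begin{equation}\label{d1}
\frac d{dt}\Phi^*(w_\la)+|v_\la|_\la^2\le(K+1)\norm{v_\la}^2+\norm{\dt g}^2\,.
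\end{equation}
By \eqref{conj}, \eqref{D} and Gronwall's lemma, for all $t\in[0,T]$,
\begin{equation}\label{est1}
\frac\eps2\norm{v_\la(t)}^2+\int_0^t|v_\la|_\la^2\le
C_0:=e^{2(K+1)T/\eps}\Big(\frac{D^2}{2\eps}+\norm{\dt g}_{L^2(Q)}^2\Big)\,.
\end{equation}
Consequently,
\[
|\mu_\la-g|\le M:=c_\Omega(2C_0/\eps)^{1/2}+\norm g_{L^\infty(Q)}\quad\text{a.e.\ in }Q\,.
\]
The number $M$ depends neither on $\la$ nor on $[a_0',b_0']$. By \eqref{hpsi}, we may
therefore fix the interval so that
\begin{equation}\label{choice}
\psi'(a_0')\le-M\,,\qquad\psi'(b_0')\ge M\,.
\end{equation}
From now on, $c$ denotes constants independent of $\la$.

\paragraph{Maximum principle.}
On the set where $u_\la>b_0'$ we have $f(u_\la)=\psi'(b_0')\ge\mu_\la-g$, and hence
\[
w_\la+\mu_\la=\frac{R_\la u_\la-u_\la}\la+\mu_\la-g-f(u_\la)\le\frac{(R_\la u_\la-b_0')^+}\la\,.
\]
By \eqref{J}, on that set $v_\la\le(\eps\la)^{-1}(R_\la u_\la-b_0')^+$. Thus, by
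Lemma~\ref{order}, the function $\theta:=(u_\la-b_0')^+$ satisfies
\[
\frac12\frac d{dt}\norm\theta^2=(v_\la,\theta)
\le\frac1{\eps\la}\norm{(R_\la u_\la-b_0')^+}\,\norm\theta\le\frac1{\eps\la}\norm\theta^2\,.
\]
Since $\theta(0)=0$, it follows that $\theta=0$. Likewise, where $u_\la<a_0'$ we have
$-v_\la\le(\eps\la)^{-1}(a_0'-R_\la u_\la)^+$, and Lemma~\ref{order} with $y=-u_\la$,
$k=-a_0'$ gives $(a_0'-u_\la)^+=0$. Hence
\begin{equation}\label{mp}
a_0'\le u_\la\le b_0'\quad\text{and}\quad f(u_\la)=\psi'(u_\la)\quad\text{a.e.\ in }Q\,.
\end{equation}

\paragraph{Second estimate.}
Put $z_\la:=w_\la+\mu_\la$. By \eqref{J}, the symmetry of $A_\la$ and Lemma~\ref{order},
$(A_\la v_\la,z_\la)=(J(z_\la),A_\la z_\la)\ge0$. Therefore
\[
-(A_\la v_\la,w_\la)\le(A_\la v_\la,\mu_\la)=\delta(\nabla R_\la v_\la,\nabla\mu_\la)\,,
\]
and testing \eqref{dw} by $w_\la$ gives
\begin{equation}\label{d2}
\frac12\frac d{dt}\norm{w_\la}^2\le\delta(\nabla R_\la v_\la,\nabla\mu_\la)-(f'(u_\la)v_\la+\dt g,w_\la)\,.
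\end{equation}
By \eqref{semi} and \eqref{est1}, the functions $\nabla R_\la v_\la$, $\nabla\mu_\la$ and
$f'(u_\la)v_\la+\dt g$ are bounded in $L^2(Q)$. Gronwall's lemma bounds $w_\la$ in
$L^\infty(0,T;H)$, and then \eqref{ode} yields
\begin{equation}\label{est2}
\norm{A_\la u_\la}_{L^\infty(0,T;H)}\le c\,.
\end{equation}

\paragraph{Passage to the limit.}
For $\la,\nu\in(0,1)$ put $\rho:=R_\la u_\la-R_\nu u_\nu\in C^1([0,T];\Wn)$. Then
\[
A_\la u_\la-A_\nu u_\nu=A\rho\,,\qquad v_\la-v_\nu=\dt\rho+\la A_\la v_\la-\nu A_\nu v_\nu\,.
\]
By \eqref{semi} and \eqref{est1}, $\norm{\la A_\la v_\la}_{L^2(Q)}^2\le C_0\la$. Also
$\rho(0)=\nu A_\nu u_0-\la A_\la u_0$, so that $\norm{\rho(0)}\le c(\la+\nu)$. Using
\eqref{est2} to bound $A\rho$, we obtain
\begin{align*}
\int_0^t(A_\la u_\la-A_\nu u_\nu,v_\la-v_\nu)
&\ge\frac12(A\rho(t),\rho(t))-\frac12(A\rho(0),\rho(0))-c\big(\sqrt\la+\sqrt\nu\big)\\
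&\ge-c\big(\sqrt\la+\sqrt\nu\big)\,.
\end{align*}
Lemma~\ref{stab}, with $y_1=A_\la u_\la$ and $y_2=A_\nu u_\nu$, shows that $(u_\la)$ is a
Cauchy family in $H^1(0,T;H)$ as $\la\searrow0$. Its limit $u$ satisfies \eqref{sep} and
\eqref{e3}, and belongs to $W^{1,\infty}(0,T;H)$ by \eqref{est1}.

The functions $R_\la u_\la=u_\la-\la A_\la u_\la$ also tend to $u$ in $L^2(Q)$. They are bounded
in $L^\infty(0,T;\Wn)$ by \eqref{est2}, and in $H^1(0,T;V)$ by \eqref{semi} and
\eqref{est1}. Hence \eqref{ru} holds, and
\begin{equation}\label{weak}
R_\la v_\la\wto\dt u\quad\text{in }L^2(0,T;V)\,,\qquad
A_\la u_\la=AR_\la u_\la\wstarto Au\quad\text{in }L^\infty(0,T;H)\,.
\end{equation}
Define $\mu:=-G\dt u$, and define $\xi$ by \eqref{e2}. Then $\dt u=\Delta\mu$, and
\eqref{rmu} follows from \eqref{ru}. In $L^2(Q)$ we have $v_\la\to\dt u$, $\mu_\la\to\mu$ and
$f(u_\la)\to\psi'(u)$, so $\xi_\la\wto\xi$ by \eqref{weak}. By \eqref{closed},
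$\xi\in\beta(\dt u)$ almost everywhere. This proves existence.

\subsection{The continuous dependence result}

Given two solutions, choose a compact subinterval of $(a,b)$ containing the values of both,
and let $f$ be the corresponding truncation of $\psi'$. We apply Lemma~\ref{stab} with
$y_i=Au_i$. Since
\[
\int_0^t(A\bar u,\dt\bar u)=\frac\delta2\norm{\nabla\bar u(t)}^2-\frac\delta2\norm{\nabla\bar u(0)}^2\,,
\]
we may take $\kappa=\frac\delta2\norm{\nabla\bar u(0)}^2$. This bounds $\bar u$ in $H^1(0,T;H)$ as
claimed in Theorem~\ref{dep}, and integrating \eqref{diff} bounds the other terms. For equal
data we get $u_1=u_2$ and $\mu_1=\mu_2$, and then $\xi_1=\xi_2$ by \eqref{e2}. So every solution
is the one constructed above, and the interval, hence the constant, is determined by the
data. Theorems~\ref{main} and~\ref{dep} are proved.\qed

\section{Proof of Theorem \ref{teps}}\label{s4}

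For each small $\eps$, we use the approximations of Section~\ref{exist} with data
$(u_0,g_\eps)$. Constants $c$ are independent of $\eps$ and $\la$. We write
$v_\eps:=\dt u_\eps$ and
\[
w_\eps:=\delta\Delta u_\eps-\psi'(u_\eps)-g_\eps=\eps v_\eps+\xi_\eps-\mu_\eps\,.
\]
The use of the exponent $5$ and the final monotonicity argument follow \cite[\S4]{BCST}.

\subsection{First estimate}

As $\la\searrow0$, we have $w_\la(0)\to-z_0$ in $H$, and so
$\Phi^*(w_\la(0))\to\Phi^*(-z_0)\le\int_\Omega\widehat\beta^*(-z_0)$. Integrate \eqref{d1} and let
$\la\searrow0$, using \eqref{conj}, \eqref{semi}, \eqref{weak} and the strong convergence of
$v_\la$. For almost every $t$ we obtain
\[
\frac\eps2\norm{v_\eps(t)}^2+\frac12\norm{\nabla\mu_\eps(t)}^2+\delta\int_0^t\norm{\nabla v_\eps}^2
\le c+(K+1)\int_0^t\norm{v_\eps}^2\,.
\]
The embedding $V\subset H$ is compact, $H\subset V_0^*$, and $\norm{\nabla Gv}$ is equivalent to
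$\norm v_{V_0^*}$. Ehrling's inequality \cite[Ch.~1, Lemme~5.1]{Lions} therefore gives
$(K+1)\norm v^2\le\frac\delta2\norm{\nabla v}^2+c\norm{\nabla Gv}^2$ for $v\in V$. By Gronwall's lemma,
\begin{equation}\label{eps1}
\eps^{1/2}\norm{v_\eps}_{L^\infty(0,T;H)}+\norm{u_\eps}_{W^{1,\infty}(0,T;V_0^*)\cap H^1(0,T;V)}
+\norm{\mu_\eps}_{L^\infty(0,T;V_0)\cap L^2(0,T;H^3(\Omega))}\le c\,.
\end{equation}
Returning to \eqref{d1}, we also get $\limsup_{\la\searrow0}\int_0^T|v_\la|_\la^2\le c$.

\subsection{Second estimate}

We claim that $w_\eps$ is bounded in $L^p(0,T;H)$. In case (ii), this is immediate from
\eqref{eps1} and $|\xi_\eps|\le N(1+|v_\eps|)$. In case (i), we use $v_\la z_\la\ge0$, $f'\ge-K$ and
$(v_\la,\mu_\la)\le0$ to write
\[
-(f'(u_\la)v_\la,w_\la)\le K(v_\la,z_\la)+(f'(u_\la)v_\la,\mu_\la)
\le K\norm{v_\la}\,\norm{w_\la}+\int_\Omega|\psi''(u_\la)v_\la\mu_\la|\,.
\]
Inserting this in \eqref{d2} and applying Gronwall's lemma, we find
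\[
\norm{w_\la}^2_{L^\infty(0,T;H)}\le c\Big(1+\int_0^T\big(|v_\la|_\la^2+\norm{v_\la}^2\big)
+\int_Q|\psi''(u_\la)v_\la\mu_\la|\Big)\,.
\]
Let $\la\searrow0$ with $\eps$ fixed. Then $v_\la\mu_\la\to v_\eps\mu_\eps$ in $L^1(Q)$, and
$\psi''(u_\la)\to\psi''(u_\eps)$ boundedly in measure by \eqref{mp}. So the last integral tends to
\[
\int_Q|\psi''(u_\eps)v_\eps\mu_\eps|\le\norm{\psi''(u_\eps)}_{L^\infty(0,T;L^{6/5}(\Omega))}
\norm{v_\eps}_{L^2(0,T;L^6(\Omega))}\norm{\mu_\eps}_{L^2(0,T;L^\infty(\Omega))}\le c\,,
\]
by (i), \eqref{eps1} and $V\subset L^6(\Omega)$. Since $w_\la\wstarto w_\eps$ in $L^\infty(0,T;H)$,
the claim follows.

In both cases, $\xi_\eps$ is then bounded in $L^p(0,T;H)$. Expanding the square of
$w_\eps+g_\eps$ and integrating by parts gives
\[
\delta^2\norm{\Delta u_\eps}^2+\norm{\psi'(u_\eps)}^2\le\norm{w_\eps+g_\eps}^2+2\delta K\norm{\nabla u_\eps}^2\,.
\]
Hence $u_\eps$ is bounded in $L^p(0,T;\Wn)$, and $\psi'(u_\eps)$ in $L^p(0,T;H)$.

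\subsection{Passage to the limit}

Along a sequence $\eps\searrow0$, all these quantities have weak star limits, and
$u_\eps\to u$ in $C([0,T];H)$ by Ascoli's theorem. By \eqref{hpsi}, $\gamma:=\psi'+KI$ is a
maximal monotone graph with domain $(a,b)$, and $\gamma=\partial\widehat\gamma$ for a convex lower
semicontinuous $\widehat\gamma\ge0$. Applying \eqref{closed} to $\gamma$ identifies the limit of
$\psi'(u_\eps)$ as $\psi'(u)$. Only the inclusion $\xi\in\beta(\dt u)$ remains to be checked.

Set $\mathcal E(y):=\frac\delta2\norm{\nabla y}^2+\int_\Omega\widehat\gamma(y)$. Testing \eqref{e2} by
$v_\eps$, we have
\[
\int_Q\xi_\eps v_\eps=\mathcal E(u_0)-\mathcal E(u_\eps(T))-\int_Q\big(|\nabla\mu_\eps|^2+\eps v_\eps^2\big)
+\int_Q(Ku_\eps-g_\eps)v_\eps\,.
\]
The limit satisfies the same identity with $\eps=0$. Indeed, the chain rule
$\frac d{dt}\int_\Omega\widehat\gamma(u)=(\gamma(u),\dt u)$ holds whenever $u\in H^1(0,T;H)$ and
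$\gamma(u)\in L^2(Q)$ \cite[Lemme~3.3]{Brezis}. Since $u_\eps(T)\wto u(T)$ in $V$, lower
semicontinuity gives $\limsup\int_Q\xi_\eps v_\eps\le\int_Q\xi\,\dt u$, and \eqref{closed} completes
the proof.\qed

\section{Proof of Theorem \ref{tdel}}\label{s5}

We now use the approximations of Section~\ref{exist} with data $(u_{0\delta},g_\delta)$.
Constants $c$ are independent of $\delta$ and $\la$. By \eqref{hdel}, the numbers $D$, $C_0$ and
$M$ are bounded uniformly in $\delta$. We may thus use the same interval $[a_0',b_0']$, and the
same $f$, for every $\delta$.

\subsection{A refined estimate}

The right-hand side of \eqref{semi} is the minimum of
$\delta\norm{\nabla\eta}^2+\la^{-1}\norm{y-\eta}^2$ over $\eta\in V$, attained at $\eta=R_\la y$. Choosing
$y$ and $f(R_\la y)$ as competitors for $y$ and $f(y)$, respectively, we find
\[
|y|_\la^2\le\delta\norm{\nabla y}^2\quad(y\in V)\,,\qquad|f(y)|_\la\le L|y|_\la\quad(y\in H)\,.
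\]
For every $\sigma>0$ we have $v_\la=(\sigma I+\beta)^{-1}(\sigma v_\la+\xi_\la)$, so
Lemma~\ref{order} gives $(A_\la v_\la,\sigma v_\la+\xi_\la)\ge0$. Hence $(A_\la v_\la,\xi_\la)\ge0$.
Testing $\eps v_\la+\xi_\la+A_\la u_\la=\mu_\la-f(u_\la)-g_\delta$ by $A_\la v_\la$, in analogy with
\cite[\S5.3]{BCST}, we get
\[
\eps|v_\la|_\la^2+\frac12\frac d{dt}\norm{A_\la u_\la}^2
\le|v_\la|_\la\big(|\mu_\la|_\la+L|u_\la|_\la+|g_\delta|_\la\big)\,.
\]
Here $|\mu_\la|_\la^2\le c\delta$ by \eqref{est1}, and
$|u_\la(t)|_\la^2\le2\delta\norm{\nabla u_{0\delta}}^2+2T\int_0^t|v_\la|_\la^2$. Young's inequality and
Gronwall's lemma give
\[
\int_0^T|v_\la|_\la^2+\norm{A_\la u_\la}^2_{L^\infty(0,T;H)}
\le c\big(\delta+\delta^2\norm{\Delta u_{0\delta}}^2+\delta\norm{\nabla u_{0\delta}}^2
+\delta\norm{\nabla g_\delta}^2_{L^2(Q)}\big)\,.
\]
By \eqref{hdel} and \eqref{weak}, we conclude that
\begin{equation}\label{del1}
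\delta\norm{\nabla\dt u_\delta}^2_{L^2(Q)}+\norm{\delta\Delta u_\delta}^2_{L^\infty(0,T;H)}\le c\,\delta^{1/2}\,.
\end{equation}
Together with \eqref{est1} and \eqref{hdel}, this proves the assertions on $\delta^{1/2}u_\delta$ and
$\delta u_\delta$.

\subsection{Passage to the limit}

Let $u\in C^1([0,T];H)$ solve the ordinary differential equation
\[
\dt u=Sw\,,\qquad w:=-f(u)-g\,,\qquad u(0)=u_0\,,
\]
and let $\mu,\xi$ be associated with $w$ by \eqref{assoc}. With
$w_\delta:=\delta\Delta u_\delta-f(u_\delta)-g_\delta$, the Lipschitz continuity of $S$ and \eqref{del1}
give, almost everywhere in $(0,T)$,
\[
\eps\norm{\dt(u_\delta-u)}\le\norm{w_\delta-w}\le c\,\delta^{1/4}+L\norm{u_\delta-u}+\norm{g_\delta-g}\,.
\]
Gronwall's lemma yields \eqref{err}. Since $g_\delta\to g$ in $C([0,T];H)$, it follows that
$w_\delta\to w$ in $L^\infty(0,T;H)$, and \eqref{assoc} gives the stated strong convergences. The limit
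inherits the bounds $a_0'\le u\le b_0'$, so $f(u)=\psi'(u)$ and $(u,\mu,\xi)$ solves the system with
$\delta=0$. The weak star convergences in $L^\infty(Q)$ follow from the uniform bounds.\qed

\end{document}
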